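\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Algebraic independence of geodesic lengths\\ via twist expansion formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolic cosines of the lengths of curves on a surface have Laurent expansions, and satisfy many polynomial relations. We show that the lengths themselves satisfy no polynomial relations on Teichm\"uller space, apart from those generated by proportionalities between two of them. The result covers all closed geodesics and orthogeodesics, simple or not, on orientable surfaces of finite type, including closed surfaces.
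\end{abstract}

\tableofcontents

\section{Introduction}

Expansion formulae for surface cluster algebras turn hyperbolic geometry into the algebra of Laurent polynomials. The snake graphs of Musiker, Schiffler and Williams \cite{MSW1} and the loop graphs of Wilson \cite{Wil} compute the $\lambda$-lengths of tagged arcs. Band graphs \cite{MSW2,MW} compute $2\cosh(\ell_\gamma/2)$, where $\ell_\gamma$ is the length of a closed geodesic $\gamma$. One purpose of these formulae, stressed in \cite{Wil}, is to find the relations between the functions attached to different curves. For traces the answer is given by the skein relations.

This paper asks the same question about the lengths $\ell_\gamma$ themselves. For a generic metric of variable negative curvature, the lengths of primitive closed geodesics can be perturbed one at a time, so they satisfy no relations (compare \cite{Abr,LM}). This argument is unavailable in constant curvature, where infinitely many lengths depend on finitely many parameters. Relations also do occur: by Horowitz \cite{Hor} and Randol \cite{Ran} there are arbitrarily large families of primitive curves which have equal lengths on every hyperbolic structure. We prove that there are no relations which essentially involve three or more curves, and no non-linear ones.

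Call two curves \textit{commensurable} if the ratio of their length functions is a rational constant.

\medskip
\noindent\textbf{Main Theorem} (Theorem \ref{main} and Corollary \ref{ae}).
\textit{Let $\T$ be the Teichm\"uller space of an orientable surface of finite type with prescribed boundary lengths, and suppose $\dim\T>0$. Choose one curve from each commensurability class of closed geodesics and orthogeodesics. Then:}
\begin{enumerate}
\item \textit{the length functions of these curves are algebraically independent over the field generated by all the functions $\cosh\ell_\delta$;}
\item \textit{for almost every $X\in\T$, their lengths on $X$ are algebraically independent over $\Q$.}
\end{enumerate}

The closest earlier results that we know are as follows. McShane and Parlier \cite{MP} showed that the \textit{simple} closed geodesics of a generic hyperbolic surface have \textit{distinct} lengths. Prasad and Rapinchuk \cite{PR} construct elements with independent eigenvalues in any Zariski-dense group by controlling their splitting fields; see \cite{PS} for an elementary treatment of a pair of elements in a Fuchsian group. There one is free to choose the curves, whereas here they are given. Equalities of length functions are studied in \cite{Lei}, and gaps between lengths in \cite{DJ}.

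Our proof is short. Along a Fenchel--Nielsen twist, $2\cosh\ell_\gamma$ is a Laurent polynomial whose highest and lowest exponents are opposite. This symmetry forces the quadratic extension generated by $e^{\ell_\gamma}$ to determine $\ell_\gamma$ up to a rational factor. Splitting fields then separate the curves, as in \cite{PR}, and a theorem of Ax \cite{Ax} upgrades linear independence to algebraic independence.

We do not classify the commensurable pairs. That problem contains Horowitz's problem of describing the curves with equal traces. In particular, we have not been able to exclude that two primitive curves have a constant length ratio different from $1$. Section \ref{classes} gives the restriction on such ratios that we can prove.

Section 2 fixes notation, and Section 3 establishes the expansion formula along a twist. The main result is stated in Section 4 and proved in Section 5. Section 6 applies it to individual surfaces, and Section 7 discusses commensurability classes.

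\section{Preliminaries}

\subsection{Curves and length functions}

Let $S$ be a compact connected oriented surface of genus $g$ with $n$ boundary components, where $3g-3+n\geq 1$. Fix $\mathbf b=(b_1,\ldots,b_n)\in\R_{\geq0}^n$. We write $\T$ for the space of marked hyperbolic structures on $S$ in which the $i$-th boundary component is a geodesic of length $b_i$, or a cusp if $b_i=0$. It is a connected real-analytic manifold of dimension $6g-6+2n$. A non-zero analytic function on $\T$ therefore vanishes only on a closed, nowhere dense set of measure zero.

\begin{defn}
A \textbf{\textit{curve}} is one of the following:
\begin{itemize}
\item a free homotopy class of closed curves, not homotopic to a point or into $\partial S$;
\item a homotopy class of arcs, not homotopic into $\partial S$, whose endpoints lie on boundary components of positive length and may slide along them.
\end{itemize}
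Self-intersections are allowed. On $X\in\T$, a curve $\gamma$ is represented by a unique closed geodesic or orthogeodesic, whose length we denote by $\ell_\gamma(X)$. The function $\ell_\gamma$ is positive and analytic. We put
\[
x_\gamma:=2\cosh\ell_\gamma ,
\]
and let $\A$ be the $\R$-algebra of functions on $\T$ generated by all the $x_\gamma$.
\end{defn}

The algebra $\A$ is an integral domain, since it consists of analytic functions.

\begin{defn}
Curves $\gamma$ and $\gamma'$ are \textbf{\textit{commensurable}} if $a\ell_\gamma=a'\ell_{\gamma'}$ on $\T$ for some positive integers $a,a'$.
\end{defn}

\begin{rmk}
For closed curves this says that the $a$-fold bracelet of $\gamma$ and the $a'$-fold bracelet of $\gamma'$ have the same trace function on $\T$.
\end{rmk}

We write $i(\gamma,\alpha)$ for the geometric intersection number.

\begin{lem}\label{alpha}
For any curves $\gamma_1,\ldots,\gamma_m$ there is a simple closed curve $\alpha$ with $i(\gamma_j,\alpha)>0$ for all $j$.
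\end{lem}

\begin{proof}
Fix a hyperbolic structure, a pseudo-Anosov mapping class $\varphi$ and a simple closed curve $\alpha_0$. The attracting lamination of $\varphi$ fills $S$, so it crosses each geodesic $\gamma_j$ transversally. It is contained in every Hausdorff limit of the geodesics $\varphi^k(\alpha_0)$ as $k\to\infty$. Hence $\alpha=\varphi^k(\alpha_0)$ works for large $k$.
\end{proof}

\subsection{Ax's theorem}

\begin{thm}[Theorem 3, \cite{Ax}]\label{ax}
Let $F$ be a field of characteristic zero with a derivation $D$ and field of constants $C$. Let $r\geq1$, and let $u_1,\ldots,u_r\in F$ and $v_1,\ldots,v_r\in F^\times$ satisfy $Dv_j=v_j\,Du_j$. If the $u_j$ are linearly independent over $\Q$ modulo $C$, then
\[
\operatorname{trdeg}_C C(u_1,\ldots,u_r,v_1,\ldots,v_r)\geq r+1 .
\]
\end{thm}

\section{Expansion formulae along a twist}

Let $\alpha$ be a simple closed curve and let $X\in\T$. For $\tau\in\R$, let $X_\tau$ be the surface obtained from $X$ by a Fenchel--Nielsen twist of length $\tau$ along $\alpha$. Put $z=e^\tau$.

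We use the standard description of the twist in the universal cover \cite{Ker,Wol}. Suppose an oriented geodesic segment in the universal cover of $X$ crosses the lifts $\alpha_1,\ldots,\alpha_d$ of $\alpha$, in this order. Orient each $\alpha_j$ towards the left of the segment, and let $E_j\in \mathrm{SL}_2(\R)$ be the translation by $\tau$ along $\alpha_j$. Relative to the start of the segment, the twist moves its end by $E=E_1\cdots E_d$. We have
\begin{equation}\label{E}
E_j=z^{1/2}\Pi_j^++z^{-1/2}\Pi_j^-,\qquad
E_j^{-1}=z^{-1/2}\Pi_j^++z^{1/2}\Pi_j^- ,
\end{equation}
where $\Pi_j^\pm$ are complementary rank one projections, independent of $\tau$. The lines $\im\Pi_j^+=\ker\Pi_j^-$ and $\im\Pi_j^-=\ker\Pi_j^+$ are the endpoints of $\alpha_j$ in $\R P^1$.

Expanding such a product gives a sum over sign sequences, much as the matrix formulae of \cite{MW} give sums over matchings. We only need the two extreme terms. They are familiar in the case of closed curves, but we include the proof.

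\begin{prop}\label{expansion}
Let $\gamma$ be a curve and let $d=i(\gamma,\alpha)$. Then $x_\gamma(X_\tau)\in\R[z^{\pm1}]$. The highest exponent of this Laurent polynomial is $d$ and the lowest is $-d$.
\end{prop}

\begin{proof}
If $d=0$ then the twist does not change $\ell_\gamma$, so suppose $d\geq1$. We use two facts.
\begin{itemize}
\item If $M_1,\ldots,M_s$ are $2\times2$ matrices of rank one, then $\tr(M_1\cdots M_s)\neq0$ if and only if $\im M_{j+1}\neq\ker M_j$ for every $j$ modulo $s$. Indeed, writing $M_j=v_j\otimes\phi_j$, the trace is $\prod_j\phi_j(v_{j+1})$.
\item Two distinct axes of hyperbolic elements of a Fuchsian group have no common endpoint.
\end{itemize}

\noindent\textbf{Case 1}: $\gamma$ is closed. Let $W\in\mathrm{SL}_2(\R)$ represent its holonomy on $X$, and let $\alpha_1,\ldots,\alpha_d$ be the lifts crossed by one period of the axis of $W$. The next lift crossed is $W\alpha_1$. The holonomy on $X_\tau$ is $EW$, and by (\ref{E})
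\begin{equation}\label{sum}
\tr(EW)=\sum_{\epsilon\in\{\pm1\}^d}z^{(\epsilon_1+\cdots+\epsilon_d)/2}\,
\tr\big(\Pi_1^{\epsilon_1}\cdots\Pi_d^{\epsilon_d}W\big).
\end{equation}
Consecutive members of the list $\alpha_1,\ldots,\alpha_d,W\alpha_1$ have no common endpoint. So the coefficients of $z^{d/2}$ and $z^{-d/2}$ are non-zero. All exponents in (\ref{sum}) lie in $d/2+\Z$, and $x_\gamma=\tr(EW)^2-2$. The claim follows.

\medskip
\noindent\textbf{Case 2}: $\gamma$ is an arc. Lift it to the common perpendicular of two lifts $\beta_0,\beta_1$ of boundary geodesics, crossing $\alpha_1,\ldots,\alpha_d$. Let $J_k$ be a matrix with eigenvalues $1$ and $-1$ whose eigenlines are the endpoints of $\beta_k$. It represents the reflection in $\beta_k$. The product of the reflections in two geodesics at distance $\ell$ is a translation by $2\ell$, so
\[
x_\gamma(X_\tau)=\pm\tr\big(J_0EJ_1E^{-1}\big).
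\]
The sign is independent of $\tau$ by continuity. By (\ref{E}) this is a Laurent polynomial in $z$ with exponents in $[-d,d]$. Up to sign, the coefficient of $z^d$ is
\[
\tr\big(J_0\,\Pi_1^+\cdots\Pi_d^+\,J_1\,\Pi_d^-\cdots\Pi_1^-\big).
\]
This is non-zero provided that consecutive $\alpha_j$ have no common endpoint, that $J_1$ does not preserve the line $\im\Pi_d^-=\ker\Pi_d^+$, and that $J_0$ does not preserve the line $\im\Pi_1^+=\ker\Pi_1^-$. All three conditions follow from the second fact above. The coefficient of $z^{-d}$ is treated by exchanging the signs.
\end{proof}

\section{Independence of length functions}

We can now state the main result.

\begin{thm}\label{main}
Let $\gamma_1,\ldots,\gamma_m$ be pairwise incommensurable curves. Then the functions $\ell_{\gamma_1},\ldots,\ell_{\gamma_m}$ on $\T$ are algebraically independent over the fraction field of $\A$.
\end{thm}

Equivalently, the algebra generated by $\A$ and all length functions is a polynomial ring over $\A$, with one variable for each commensurability class. We deduce this from the following statement, whose hypothesis can be checked on a single surface.

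\begin{thm}\label{line}
Let $X\in\T$, and let $\alpha$ be a simple closed curve crossing each of $\gamma_1,\ldots,\gamma_m$. Suppose the numbers
\begin{equation}\label{ratios}
\frac{\ell_{\gamma_j}(X)}{i(\gamma_j,\alpha)},\qquad j=1,\ldots,m,
\end{equation}
are distinct. Then the functions $\tau\mapsto\ell_{\gamma_j}(X_\tau)$ are algebraically independent over $\R(\tau,e^\tau)$.
\end{thm}

\begin{exmp}
Let $S$ be the once-punctured torus, with fundamental group freely generated by $a$ and $b$. The traces of $a$, $b$ and $ab$ satisfy the Markov relation $p^2+q^2+r^2=pqr$. Pinching any one of these curves makes the other two long, so they are pairwise incommensurable. Their three lengths are therefore algebraically independent, although $\dim\T=2$.

On the other hand, $a^2b^2ab$ and $a^2bab^2$ are reverses of each other as cyclic words, so they have equal traces. They give distinct primitive geodesics which are commensurable. Thus the hypothesis of Theorem \ref{main} cannot be replaced by distinctness and primitivity.
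\end{exmp}

\section{Proof of Theorem \ref{main}}

We work in the fraction field $F$ of the ring of real-analytic functions of $\tau\in\R$. It contains $K:=\R(z)$, where $z=e^\tau$.

\subsection{Balanced lengths}

\begin{defn}
An analytic function $\ell:\R\to(0,\infty)$ is a \textbf{\textit{balanced length of degree}} $d\geq1$ if $2\cosh\ell$ is a Laurent polynomial in $z$ with highest exponent $d$ and lowest exponent $-d$.
\end{defn}

Since $e^\ell\leq 2\cosh\ell\leq 2e^\ell$, a balanced length of degree $d$ satisfies
\begin{equation}\label{growth}
\ell(\tau)=d\,|\tau|+O(1)\qquad\text{on }\R .
\end{equation}
Moreover $e^{\ell}$ and $e^{-\ell}$ are the roots of $t^2-(2\cosh\ell)\,t+1$. They are therefore integral over $\R[z^{\pm1}]$, which is integrally closed in $K$.

The next lemma is the key step. It is a Laurent version of the classical fact that the solutions of a polynomial Pell equation form a group of rank at most one.

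\begin{lem}\label{pell}
Let $\ell$ and $\ell'$ be balanced lengths of degrees $d$ and $d'$.
\begin{enumerate}
\item $K(e^\ell)$ is a quadratic extension of $K$.
\item If $K(e^\ell)=K(e^{\ell'})$, then $d'\ell=d\ell'$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $e^\ell\in K$. Then both $e^{\ell}$ and $e^{-\ell}$ lie in $\R[z^{\pm1}]$, so $e^\ell=cz^k$. This makes $\ell$ an affine function of $\tau$, contradicting (\ref{growth}). This proves the first statement.

For the second, let $\sigma$ be the non-trivial automorphism of the common field over $K$. It inverts both $e^\ell$ and $e^{\ell'}$, so it inverts
\[
\mu:=e^{d'\ell-d\ell'} .
\]
Hence $\mu+\mu^{-1}$ lies in $K$. It is integral over $\R[z^{\pm1}]$, so it is a Laurent polynomial. By (\ref{growth}) it is bounded on $z\in(0,\infty)$, so it is constant. As $\mu$ is continuous, $\mu$ is a positive constant. In particular $\sigma$ fixes $\mu$. Thus $\mu=\mu^{-1}$, and $\mu=1$.
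\end{proof}

\begin{rmk}
The symmetry of the exponents is needed. If $2\cosh\ell=2+z^2$ and $2\cosh\ell'=2+16z^{-2}$, then $e^\ell$ and $e^{\ell'}$ both generate $K(\sqrt{z^2+4})$, but $\ell$ and $\ell'$ are not proportional.
\end{rmk}

\subsection{Separating quadratic extensions}

\begin{lem}\label{galois}
Let $k$ be a field of characteristic zero, and let $\lambda_1,\ldots,\lambda_m$ be non-zero elements of an extension of $k$, none of them a root of unity. Suppose that $\lambda_j+\lambda_j^{-1}\in k$ for all $j$, and that the fields $k(\lambda_j)$ are distinct quadratic extensions of $k$. If $\prod_j\lambda_j^{n_j}\in k$ with $n_j\in\Z$, then every $n_j$ is zero.
\end{lem}

\begin{proof}
Let $G$ be the Galois group of $k(\lambda_1,\ldots,\lambda_m)$ over $k$. For each $j$ there is a character $\chi_j:G\to\{\pm1\}$ with $\sigma(\lambda_j)=\lambda_j^{\chi_j(\sigma)}$. The fixed field of $\ker\chi_j$ is $k(\lambda_j)$, so these characters are non-trivial and distinct.

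Put $c=\prod_j\lambda_j^{n_j}\in k$, and fix an index $s$. By orthogonality of characters,
\[
1=c^{\sum_\sigma\chi_s(\sigma)}
=\prod_{\sigma\in G}\sigma(c)^{\chi_s(\sigma)}
=\prod_j\lambda_j^{\,n_j\sum_\sigma\chi_j(\sigma)\chi_s(\sigma)}
=\lambda_s^{\,n_s|G|}.
\]
Since $\lambda_s$ is not a root of unity, $n_s=0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{line}]
Write $\ell_j(\tau)=\ell_{\gamma_j}(X_\tau)$, $\lambda_j=e^{\ell_j}$ and $d_j=i(\gamma_j,\alpha)$. By Proposition \ref{expansion}, $\ell_j$ is a balanced length of degree $d_j$. By hypothesis, $d_s\ell_j(0)\neq d_j\ell_s(0)$ whenever $j\neq s$. Lemma \ref{pell} now shows that
\begin{equation}\label{distinct}
K(\lambda_1),\ldots,K(\lambda_m)\ \text{ are distinct quadratic extensions of }K .
\end{equation}

Suppose $n_0\tau+\sum_jn_j\ell_j$ is constant, for some integers $n_0,\ldots,n_m$. Exponentiating gives $\prod_j\lambda_j^{n_j}\in K$. By Lemma \ref{galois} we get $n_1=\cdots=n_m=0$, and then $n_0=0$. Thus $\tau,\ell_1,\ldots,\ell_m$ are linearly independent over $\Q$ modulo constants.

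Apply Theorem \ref{ax} to $F$ with the derivation $d/d\tau$, whose field of constants is $\R$. We obtain
\[
\operatorname{trdeg}_\R\R(\tau,\ell_1,\ldots,\ell_m,z,\lambda_1,\ldots,\lambda_m)\geq m+2 .
\]
The $\lambda_j$ are algebraic over $\R(z)$. Hence the $m+2$ functions $z,\tau,\ell_1,\ldots,\ell_m$ are algebraically independent over $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that
\[
\sum_Ic_I\,\ell_{\gamma_1}^{I_1}\cdots\ell_{\gamma_m}^{I_m}=0\quad\text{on }\T,
\]
where the sum is finite, each $c_I$ lies in $\A$, and some $c_{I_0}$ is non-zero. Choose $\alpha$ as in Lemma \ref{alpha}, and put $d_j=i(\gamma_j,\alpha)$.

The curves are pairwise incommensurable, so none of the analytic functions $d_s\ell_{\gamma_j}-d_j\ell_{\gamma_s}$ with $j\neq s$ is identically zero. We may therefore choose $X\in\T$ at which these functions and $c_{I_0}$ are all non-zero.

Now restrict the relation to the surfaces $X_\tau$. By Proposition \ref{expansion} each $c_I$ becomes an element of $\R[z^{\pm1}]$, and $c_{I_0}$ does not vanish at $z=1$. This contradicts Theorem \ref{line}.
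\end{proof}

\section{The length spectrum of an individual surface}

Let $\mathcal R$ be a set containing one curve from each commensurability class.

\begin{cor}\label{ae}
For all $X$ outside a countable union of proper analytic subsets of $\T$, the numbers $\ell_\gamma(X)$, $\gamma\in\mathcal R$, are algebraically independent over $\Q$. The exceptional set is meagre and has measure zero.
\end{cor}

\begin{proof}
There are countably many non-zero polynomials over $\Q$ in variables indexed by $\mathcal R$. By Theorem \ref{main}, each of them gives a non-zero analytic function on $\T$.
\end{proof}

For linear independence there is an explicit sufficient condition on $X$.

\begin{cor}
Suppose $S$ is closed or $\mathbf b=0$. If the numbers $x_\delta(X)$ generate a field of transcendence degree $6g-6+2n$ over $\Q$, then the numbers $\ell_\gamma(X)$, $\gamma\in\mathcal R$, are linearly independent over $\Q$.
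\end{cor}

\begin{proof}
Let $\A_\Q$ be the $\Q$-algebra generated by the functions $x_\delta$. These are restrictions of regular functions on the relative $\mathrm{PSL}_2$-character variety, which is defined over $\Q$ and has dimension $6g-6+2n$. So the domain $\A_\Q$ has transcendence degree at most $6g-6+2n$. A quotient by a non-zero prime ideal has smaller transcendence degree. Hence evaluation at $X$ is injective on $\A_\Q$.

Take distinct $\gamma_1,\ldots,\gamma_m\in\mathcal R$ and integers $n_1,\ldots,n_m$, not all zero. The function
\[
N=\prod_{\epsilon\in\{\pm1\}^m}\Big(\exp\Big(\sum_j\epsilon_jn_j\ell_{\gamma_j}\Big)-1\Big)
\]
is an integer Laurent polynomial in the $e^{\ell_{\gamma_j}}$ which is invariant under inverting each of them. So $N\in\Z[x_{\gamma_1},\ldots,x_{\gamma_m}]$. By Theorem \ref{main} no factor of $N$ vanishes identically, so $N\neq0$. Therefore $N(X)\neq0$, and in particular $\sum_jn_j\ell_{\gamma_j}(X)\neq0$.
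\end{proof}

Any finite family can also be made independent on surfaces defined over number fields. We use two classical theorems.
\begin{itemize}
\item Hilbert's irreducibility theorem [Chapter 9, \cite{Lang}]: if $k$ is a number field and finitely many elements of $k(z)$ are non-squares, then the $z_0\in\Q$ at which their values are all non-squares in $k$ are dense in $\R$.
\item Baker's theorem [Theorem 2.1, \cite{Bak}]: if logarithms $l_1,\ldots,l_m$ of algebraic numbers are linearly independent over $\Q$, then $1,l_1,\ldots,l_m$ are linearly independent over $\overline\Q$.
\end{itemize}

\begin{cor}
Suppose $S$ is closed or $\mathbf b=0$, and let $\gamma_1,\ldots,\gamma_m$ be pairwise incommensurable. There is a dense set of $Y\in\T$ such that all $x_\delta(Y)$ are algebraic, and $1,\ell_{\gamma_1}(Y),\ldots,\ell_{\gamma_m}(Y)$ are linearly independent over $\overline\Q$.
\end{cor}

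\begin{proof}
Choose $\alpha$ as in Lemma \ref{alpha}. The holonomy representations of points of $\T$ form a semi-algebraic set defined over $\Q$, so those with algebraic entries are dense. It is therefore enough to approximate a surface $X$ with algebraic holonomy at which the numbers (\ref{ratios}) are distinct.

Let $k\subset\R$ be a number field containing the holonomy entries of $X$ and the eigenvalues of $\alpha$. By (\ref{sum}), every $x_\delta(X_\tau)$ lies in $k[z^{\pm1}]$. Put $D_j=x_{\gamma_j}(X_\tau)^2-4$, so that $K(\lambda_j)=K(\sqrt{D_j})$. By (\ref{distinct}), the elements $D_j$, and $D_jD_s$ for $j\neq s$, are non-squares in $K$, hence in $k(z)$.

Choose a rational $z_0$ close to $1$ at which their values are non-squares in $k$, and let $Y=X_{\log z_0}$. The numbers $e^{\ell_{\gamma_j}(Y)}>1$ then generate distinct quadratic extensions of $k$. By Lemma \ref{galois} their logarithms are linearly independent over $\Q$, and Baker's theorem finishes the proof.
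\end{proof}

\section{Commensurability classes}\label{classes}

The ratio of two commensurable lengths is determined by the topology of the two curves.

\begin{defn}
The \textbf{\textit{divisibility}} $e(\gamma)$ of a curve $\gamma$ is the greatest common divisor of the numbers $i(\gamma,\alpha)$, taken over all simple closed curves $\alpha$. It is positive by Lemma \ref{alpha}.
\end{defn}

\begin{prop}\label{div}
Curves $\gamma$ and $\gamma'$ are commensurable if and only if $\ell_\gamma/e(\gamma)=\ell_{\gamma'}/e(\gamma')$ on $\T$.
\end{prop}

\begin{proof}
Suppose $a\ell_\gamma=a'\ell_{\gamma'}$, and let $\alpha$ be any simple closed curve. By Proposition \ref{expansion}, along a twist in $\alpha$ the two sides grow like $a\,i(\gamma,\alpha)|\tau|$ and $a'\,i(\gamma',\alpha)|\tau|$. So $a\,i(\gamma,\alpha)=a'\,i(\gamma',\alpha)$ for all $\alpha$. Taking greatest common divisors gives $a\,e(\gamma)=a'e(\gamma')$, and the stated equality follows. The converse is immediate.
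\end{proof}

\begin{cor}
The distinct functions among the $\ell_\gamma/e(\gamma)$ are algebraically independent. In particular, for curves of a fixed divisibility, every polynomial relation between length functions follows from equalities between two of them.
\end{cor}

\begin{proof}
Combine Proposition \ref{div} with Theorem \ref{main}.
\end{proof}

\begin{rmk}
We expect that commensurable primitive closed curves always have equal length functions, but we have not proved this. It would allow one to replace `one curve from each commensurability class' by `the distinct primitive lengths' in the statements about closed geodesics. The question is closely related to whether the trace polynomial of a word which is not a proper power can be a Chebyshev polynomial, of degree at least two, in another polynomial. For partial results on that question see Bandman and Kunyavski\u{\i} \cite{BK}.
\end{rmk}

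\end{document}
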